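\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm, bottom=1in, left=1in, right=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\title[Nonexistence of supersonic solitary waves]{Nonexistence of supersonic solitary waves with arbitrary vorticity for the multi-dimensional Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The solitary waves of the one-dimensional Euler-Poisson system for ions are supersonic. We prove that in every dimension $n\ge2$ the system has no supersonic solitary wave of finite energy, whatever its vorticity and amplitude, for warm and for cold ions. More precisely, the energy that a nontrivial supersonic traveling wave carries in a ball grows at least linearly with the radius. Nonexistence was previously known for irrotational waves in $L^1$. The proof combines an energy flux inequality with analytic continuation along the complex dispersion relation. The same method excludes exponentially localized waves at all speeds above the ion thermal speed, and gives a Rellich type theorem for supersonic flows past a localized source.
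\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Euler-Poisson system for ions,
\begin{equation}\label{EP}
\left\{
\begin{array}{ll}
\partial_t\rho+\nabla\cdot(\rho\bu)=0, &\\
\rho\big(\partial_t\bu+(\bu\cdot\nabla)\bu\big)+\nabla p(\rho)=-\rho\nabla\phi, & \quad(\bx\in\R^n,\ n\ge2),\\
-\Delta\phi=\rho-e^\phi, &
\end{array}
\right.
\end{equation}
where $p(\rho)=K\rho^\gamma$ with $K\ge0$ and $\gamma\ge1$. The ions have density $\rho>0$ and velocity $\bu$, and $\phi$ is the electrostatic potential. The electrons are in Boltzmann equilibrium. The ions are called cold if $K=0$. Linear waves on the rest state $(1,\mathbf0,0)$ have phase velocities between the \emph{ion thermal speed} $a$ and the \emph{ion-sound speed} $c_s$, given by
\[
a:=\sqrt{K\gamma},\qquad c_s:=\sqrt{1+K\gamma}.
\]

In one dimension the system has a family of exponentially localized solitary waves, all faster than $c_s$ \cite{Sag,CDMS}. Their KdV limit is justified in \cite{BK1}, and their stability is studied in \cite{HS,BK2,BCM}. In higher dimensions, the known results suggest that fully localized analogues do not exist. In $\R^3$, small irrotational solutions disperse \cite{GP,EJW}, and small line solitary waves are stable under localized irrotational perturbations \cite{RS}. In $\R^2$, the long wave limit is the KP-II equation \cite{Pu}, which has no localized traveling waves \cite{BS}. These results concern small solutions, and they leave room for large waves that carry a vortex.

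In a frame moving with it, a traveling wave of \eqref{EP} solves
\begin{equation}\label{S}
\nabla\cdot(\rho\bu)=0,\qquad \rho(\bu\cdot\nabla)\bu+\nabla p(\rho)=-\rho\nabla\phi,\qquad -\Delta\phi=\rho-e^\phi,
\end{equation}
\begin{equation}\label{far}
(\rho,\bu,\phi)\to(1,\bc,0)\quad\text{as }|\bx|\to\infty,
\end{equation}
where $|\bc|$ is its speed. A solution is \emph{classical} if $\rho,\bu\in C^1$, $\phi\in C^2$ and $\rho>0$. It is \emph{trivial} if it equals $(1,\bc,0)$. Its energy density is comparable to $|U|^2$, where
\[
U:=\big(a(\rho-1),\ \bu-\bc,\ \phi,\ \nabla\phi\big).
\]

Bae and Kawagoe \cite{BKa} proved that, for $n=2,3$ and any $\bc$, a classical solution of \eqref{S}--\eqref{far} is trivial if it is irrotational and $\rho-1,\bu-\bc,\phi\in L^1$. They asked what happens without these two hypotheses. We answer this question for all supersonic speeds, which is the regime of the one-dimensional solitary waves.

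\begin{theorem}\label{Main}
Let $n\ge2$, $K\ge0$, $\gamma\ge1$ and $|\bc|>c_s$. Then every classical solution of \eqref{S}--\eqref{far} satisfying
\begin{equation}\label{nowake}
\liminf_{R\to\infty}\frac1R\int_{|\bx|<R}|U|^2\,d\bx=0
\end{equation}
is trivial. In particular, there is no supersonic solitary wave of finite energy.
\end{theorem}

Nothing is assumed about the vorticity, the amplitude or the symmetry of the wave, and the derivatives of $\rho$ and $\bu$ need not be bounded.

Condition \eqref{nowake} is much weaker than integrability. It holds if $\rho-1$, $\bu-\bc$ and $\phi$ are $o(|\bx|^{-(n-1)/2})$, or if they belong to $L^q$ for some $1\le q\le 2n/(n-1)$. (The term $\nabla\phi$ is controlled by Caccioppoli's inequality for the Poisson equation.) For example, it allows the $|\bx|^{-1}$ velocity field of a planar vortex with nonzero circulation. Linear growth of the energy is the behavior of a wake of radiated sound, and the linearized system has solutions for which the quotient in \eqref{nowake} stays bounded (see the Appendix). Theorem \ref{Main} thus says that a supersonic disturbance of the plasma always carries a wake.

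Some restriction on the speed is needed once vorticity is allowed. For instance, planar cold ions have smooth compactly supported vortices with $\bc=\mathbf0$ (see the Appendix).

The proof in \cite{BKa} rests on Pohozaev identities and on Bernoulli's law with a single constant. That law fails in a region of closed streamlines. We therefore argue from infinity, where the wave is small, and let its core enter only as a bounded error. There are four steps.

First, conservation of energy shows that $U$ decays exponentially, at an explicit rate in each direction close to $\bc$. This much is also true of the one-dimensional solitary waves.

Second, we write \eqref{S} as a scalar equation $L(\nabla)\phi=\sum\partial_j\partial_lS_{jl}$, where $S$ is quadratic in $U$ and
\begin{equation}\label{L}
L(\zeta):=\big((\bc\cdot\zeta)^2-a^2\,\zeta\cdot\zeta\big)(1-\zeta\cdot\zeta)-\zeta\cdot\zeta,\qquad \zeta\in\C^n.
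\end{equation}
Here $\zeta\cdot\zeta=\sum\zeta_j^2$. The Laplace transform $G$ of the right-hand side vanishes at the zeros of $L$ near the origin. The zero that determines the tail of a one-dimensional solitary wave is far from the origin, but for $n\ge2$ it is joined to the origin by a curve of real zeros. Since $S$ decays twice as fast as $U$, the function $G$ is holomorphic along the whole curve. It therefore vanishes there too, and the exponential tail is absent.

Third, we iterate this gain of decay, with control of the constants, and find that $U$ vanishes far upstream. Fourth, a Carleman estimate carries the vanishing through the core.

Several of these ideas have a history. Weighted energy inequalities for fast waves go back to Martel and Merle \cite{MM}, and Maeda and Mizumachi \cite{MMi} use one for small solutions of the one-dimensional Euler-Poisson system. The scalar equation is a version of Lighthill's \cite{Li}. Gravejat \cite{Gr} and Mari\c{s} \cite{Ma} excluded supersonic traveling waves of nonlinear Schr\"odinger equations by using the vanishing of the source on the Mach cone, together with Pohozaev identities. Continuation along a complex characteristic variety, followed by division, underlies the Rellich type theorems for linear equations \cite{Re,Ho,KV}. The passage from exponential decay to vanishing follows the pattern of Froese and Herbst \cite{FH}, and our last step is related to logarithmic convexity \cite{AN}.

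Theorem \ref{Main} is proved in Section 2. Section 3 contains two further results. There is no exponentially localized wave with $|\bc|>a$, hence none at any nonzero speed for cold ions. Moreover, a supersonic flow in an exterior domain that satisfies \eqref{nowake} is exactly uniform near infinity.

Some questions remain open. We do not decide whether waves with algebraic tails exist for $a<|\bc|\le c_s$, and we do not treat $0<|\bc|\le a$ or the two-species system. In particular, our results do not contain the subsonic part of \cite{BKa}. An argument at infinity alone may not suffice below $c_s$. Indeed, the rational function $12\,\partial_x^2\log((x+t)^2+y^2-3)$ solves the KP-II equation $(u_t+uu_x+u_{xxx})_x+u_{yy}=0$ outside a moving disc. It is subsonic and square integrable near infinity.

\section{Proof of Theorem \ref{Main}}

After a rotation we have $\bc=c\be_1$ with $c>0$. We write $\bx=(x_1,\bx')$, $\eta:=\rho-1$, $\bv:=\bu-\bc$, and $B_R:=\{|\bx|<R\}$.

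In view of Section 3, we prove the lemmas under the following standing assumptions. We have $c>a$. The triple $(\rho,\bu,\phi)$ is of class $C^1\times C^1\times C^2$ on $\R^n$, with $\rho>0$. It satisfies \eqref{far} and \eqref{nowake}, and it solves \eqref{S} outside a compact set $\Gamma$. For Theorem \ref{Main}, $\Gamma$ is empty. We fix $\chi_0\in C_c^\infty(\R^n)$ equal to $1$ near $\Gamma$.

By \eqref{far}, the functions $\rho$, $1/\rho$, $\bv$ and $\phi$ are bounded. The positive constants $C$ and $\delta$ may depend on the solution and may change from line to line.

Set
\[
P(\rho):=\int_1^\rho\frac{p'(r)}r\,dr,\quad \tilde P(\rho):=\int_1^\rho P(r)\,dr,\quad Q(\phi):=\phi e^\phi-e^\phi+1,\quad g(\phi):=e^\phi-1-\phi,
\]
and define the vector field $\bE$ and the matrix $S$ by
\begin{align*}
\bE&:=\tfrac12\rho|\bv|^2\bu+\rho(P+\phi)\bv+\big(\tilde P+Q+\tfrac12|\nabla\phi|^2\big)\bc+(\bc\cdot\nabla\phi)\nabla\phi,\\
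S&:=\rho\,\bv\otimes\bv-\nabla\phi\otimes\nabla\phi-g\,\bc\otimes\bc+\big(p(\rho)-p(1)-a^2\eta+c_s^2g+\tfrac12|\nabla\phi|^2\big)I.
\end{align*}
Since $p'(1)=a^2$ and every pressure term contains the factor $K$, we have $|\bE|+|S|\le C|U|^2$. In the sense of distributions on $\R^n\setminus\Gamma$,
\begin{align}
\nabla\cdot\bE&=\tfrac12(\bc\cdot\nabla)\Delta(\phi^2),\label{flux}\\
L(\nabla)\phi&=\textstyle\sum_{j,l}\partial_j\partial_lS_{jl}.\label{scalar}
\end{align}
Both identities are derived in the Appendix, with no assumption on the vorticity.

We begin with weighted estimates. Let
\[
\Theta:=\{\omega\in\mathbb S^{n-1}:\ \omega_1\ge1/\sqrt2,\ c\omega_1>a\},\qquad \Sigma:=\{\omega\in\mathbb S^{n-1}:\ c\omega_1>c_s\}.
\]
The set $\Theta$ is a neighborhood of $\be_1$ in the sphere, and so is $\Sigma$ if $c>c_s$. For $\omega\in\Sigma$, put
\[
\lambda(\omega):=\Big(1-\frac1{c^2\omega_1^2-a^2}\Big)^{1/2}\in(0,1),\qquad\text{so that}\quad L(\pm\lambda(\omega)\omega)=0.
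\]

\begin{lemma}\label{LemE}
Let $\omega\in\Theta$.
\begin{enumerate}
\item[(i)] If $\omega\in\Sigma$ and $0<\mu<\lambda(\omega)/\sqrt2$, then $e^{\mu|\omega\cdot\bx|}U\in L^2$.
\item[(ii)] There are $C$ and $R_0$, with $\supp\chi_0\subset B_{R_0}$, such that for all $\mu>0$,
\[
\|e^{\mu|\omega\cdot\bx|}U\|_{L^2}\le C(1+\mu)\big(\|e^{\mu|\omega\cdot\bx|}\phi\|_{L^2}+e^{\mu R_0}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c_\omega:=c\omega_1$, $v_\omega:=\bv\cdot\omega$ and $\phi_\omega:=\omega\cdot\nabla\phi$. Taylor expansion gives
\begin{equation}\label{Taylor}
|\bE\cdot\omega-q_1-q_2|\le C(|\eta|+|\bv|+|\phi|)(a^2\eta^2+|\bv|^2+\phi^2),
\end{equation}
where
\[
q_1:=\frac{c_\omega}2(|\bv|^2+a^2\eta^2+\phi^2)+v_\omega(a^2\eta+\phi),\qquad q_2:=\frac{c_\omega}2|\nabla\phi|^2+(\bc\cdot\nabla\phi)\phi_\omega.
\]
Since $c_\omega>a$, we have $q_1\ge\delta(|\bv|^2+a^2\eta^2+\phi^2)-C\phi^2$. If $\omega\in\Sigma$, minimizing first in $\eta$ and then in $\bv$ gives $q_1\ge\frac12c_\omega\lambda(\omega)^2\phi^2$.

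Let $\nabla_\perp\phi:=\nabla\phi-\phi_\omega\omega$. Since $\omega_1\ge1/\sqrt2$, we have $|\bc-c_\omega\omega|\le c_\omega$, and hence
\[
q_2\ge\frac{c_\omega}2\big(3\phi_\omega^2+|\nabla_\perp\phi|^2-2|\phi_\omega||\nabla_\perp\phi|\big)\ge\max\Big\{c_\omega\phi_\omega^2,\ \frac{c_\omega}4|\nabla\phi|^2\Big\}.
\]
Consequently,
\begin{align}
&q_1+q_2\ge\delta|U|^2-C\phi^2,\label{co1}\\
&q_1+q_2\ge\delta|U|^2\quad\text{and}\quad q_1+q_2\ge\sqrt2\,c_\omega\lambda(\omega)|\phi\phi_\omega|\qquad\text{if }\omega\in\Sigma.\label{co2}
\end{align}

By \eqref{flux} and mollification,
\begin{equation}\label{weak}
\int_{\R^n}\bE\cdot\nabla\psi+\phi\nabla\phi\cdot\nabla(\bc\cdot\nabla\psi)\,d\bx=0
\end{equation}
for all $\psi\in W^{2,\infty}$ with compact support in $\R^n\setminus\Gamma$. For $T>0$, let
\[
w(t):=\min\{e^{2\mu|t|},e^{2\mu(2T-|t|)}\},\qquad W(t):=\int_0^tw(s)\,ds.
\]
Then $W$ is bounded, $|w'|=2\mu w$ a.e., and $w$ increases to $e^{2\mu|t|}$ as $T\to\infty$. Take $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and take $R_0\ge1$ with $\supp\chi_0\subset B_{R_0}$. We use \eqref{weak} with $\psi=(1-\chi_0)\chi(\bx/R)W(\omega\cdot\bx)$ and $R>2R_0$. This gives
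\begin{equation}\label{wt}
\int_{|\bx|>R_0}\chi(\bx/R)\big(w\,\bE\cdot\omega+c_\omega w'\phi\phi_\omega\big)\,d\bx\le C(1+\mu)e^{2\mu R_0}+\frac{C_{\mu,T}}R\int_{B_R}|U|^2\,d\bx,
\end{equation}
where $w$ and $w'$ are evaluated at $\omega\cdot\bx$. The first term on the right bounds the contribution of $B_{R_0}$, and its constant is independent of $\mu$, $T$ and $R$. The second bounds the terms in which $\chi$ is differentiated. By \eqref{nowake}, it tends to zero along a sequence $R\to\infty$.

In case (i), \eqref{co2} gives $c_\omega|w'\phi\phi_\omega|\le(\sqrt2\mu/\lambda(\omega))\,w\,(q_1+q_2)$. By \eqref{far}, \eqref{Taylor} and \eqref{co2}, the bracket in \eqref{wt} is then at least $\delta w|U|^2$ if $R_0$ is large.

In case (ii), we use \eqref{co1} and Young's inequality instead. For a large $R_0$ independent of $\mu$, the bracket is at least $\delta w|U|^2-C(1+\mu)^2w\phi^2$.

In both cases we conclude by letting $R\to\infty$ along the sequence, and then $T\to\infty$.
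\end{proof}

We now turn to \eqref{scalar}. Let $\Omega$ be the interior of the set
\[
D:=\Big\{y\in\R^n:\ \int_{\R^n}e^{|y\cdot\bx|}|U|^2\,d\bx<\infty\Big\},
\]
which is convex and symmetric. If $0\in\Omega$ and $y\in D$, then $sy\in\Omega$ for $|s|<1$. The function
\begin{equation}\label{G}
G(\zeta):=\int_{\R^n}\sum_{j,l}S_{jl}\,\partial_j\partial_l\big((1-\chi_0)e^{\zeta\cdot\bx}\big)+\phi\,L(\nabla)\big(\chi_0e^{\zeta\cdot\bx}\big)\,d\bx
\end{equation}
is holomorphic in the tube $\{\zeta\in\C^n:\re\zeta\in\Omega\}$.

Suppose that $0\in\Omega$. Then there is $\veps>0$ such that $e^{\veps|\bx|}(|\phi|+|S|)\in L^1$, and $\Phi(\zeta):=\int e^{\zeta\cdot\bx}\phi\,d\bx$ is holomorphic for $|\re\zeta|<\veps$. Testing \eqref{scalar} against $(1-\chi_0)e^{\zeta\cdot\bx}$, and using that $L$ is even, we obtain
\begin{equation}\label{LPhi}
L(\zeta)\Phi(\zeta)=G(\zeta)\qquad\text{for }|\re\zeta|<\veps.
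\end{equation}
We call $\omega\in\Theta$ \emph{pole-free} if, for every real vector $k\ne0$ orthogonal to $\omega$, the function
\[
z\mapsto\frac{G(z\omega+ik)}{L(z\omega+ik)}
\]
has no poles in the strip $\{z\in\C:(\re z)\omega\in\Omega\}$. The next lemma is the place where $n\ge2$ is essential.

\begin{lemma}\label{LemG}\leavevmode
\begin{enumerate}
\item[(i)] If $c>c_s$, then $0\in\Omega$. Moreover, $\pm\lambda(\omega)\omega\in\Omega$ and $G(\pm\lambda(\omega)\omega)=0$ for all $\omega\in\Sigma$.
\item[(ii)] If $0\in\Omega$, then $\be_1$ is pole-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{LemE}(i),
\begin{equation}\label{seg}
s\omega\in D\qquad\text{for }\omega\in\Theta\cap\Sigma\text{ and }|s|<\sqrt2\,\lambda(\omega).
\end{equation}
These directions span $\R^n$, so $0\in\Omega$. It also follows that $\pm\lambda(\omega)\omega\in\Omega$ for $\omega\in\Theta\cap\Sigma$.

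Now let $\omega\in\Sigma\setminus\Theta$, so that $\omega_1<1/\sqrt2$. Choose a unit vector $\be\perp\be_1$ such that $\omega$ lies in the plane of $\be_1$ and $\be$. The two directions $(\be_1\pm\be)/\sqrt2$ belong to $\Theta\cap\Sigma$, and $\lambda$ takes the same value $\lambda_1>\lambda(\omega)$ on them. By \eqref{seg} and convexity, $D$ contains the square $\{s\be_1+s'\be:|s|,|s'|<\lambda_1\}$. In particular, it contains $s\omega$ for $|s|<\lambda_1$. Hence $\pm\lambda(\omega)\omega\in\Omega$ in this case too.

The functions $\omega\mapsto G(\pm\lambda(\omega)\omega)$ are therefore real analytic on the spherical cap $\Sigma$, which is connected. Since $n\ge2$, the cap has a boundary, and $\lambda$ tends to zero there. By \eqref{LPhi}, both functions vanish on the nonempty open set where $\lambda<\veps$. Hence they vanish on $\Sigma$.

(ii) Write $\zeta=(z,ik)$ with $k\in\R^{n-1}\setminus\{0\}$, and let $b^2:=c^2-a^2>0$. Then
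\[
L(z,ik)=(b^2z^2+a^2|k|^2)(1+|k|^2-z^2)+|k|^2-z^2 .
\]
This is a quadratic polynomial in $z^2$ with leading coefficient $-b^2$. It is positive at $z^2=0$ and at $z^2=|k|^2$, and it equals $-1$ at $z^2=|k|^2+1$. Thus
\begin{equation}\label{roots}
L(z,ik)=-b^2\big(z^2-\alpha(k)^2\big)\big(z^2+\beta(k)^2\big),
\end{equation}
where $\alpha$ and $\beta$ are positive, radial and real analytic for $k\neq0$, and $r:=\alpha^2-|k|^2\in(0,1)$.

The equation $L(\alpha,ik)=0$ reads $c^2\alpha^2=a^2r+r/(1-r)$. The right-hand side is strictly increasing in $r$, so $\alpha$ determines $r$, and hence $|k|$. Being continuous, injective in $|k|$ and larger than $|k|$, the function $\alpha$ is strictly increasing in $|k|$. Also, $L(z,0)=z^2(b^2-1-b^2z^2)$. As $k\to0$, we therefore have $\alpha(k)\to0$ if $c\le c_s$, and $\alpha(k)\to\lambda(\be_1)$ if $c>c_s$.

The four roots in \eqref{roots} are simple, and $G(\pm i\beta(k),ik)=0$ by \eqref{LPhi}. It remains to show that $G(\pm\alpha(k),ik)=0$ whenever $\alpha(k)\be_1\in\Omega$. By monotonicity, these $k$ form a set $\{0<|k|<k_*\}$ with $k_*\in[0,\infty]$. On this set $G(\pm\alpha(k),ik)$ is real analytic. So it suffices to consider small $k$.

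If $c\le c_s$, then $\alpha(k)<\veps$ for small $k$, and \eqref{LPhi} applies.

If $c>c_s$, then $\lambda(\be_1)$ is a simple root of $L(\cdot,0)$. Near $\lambda(\be_1)\be_1$, the zero set of $L$ in $\C^n$ is thus a holomorphic graph $z=A(\zeta')$, and $A(ik)=\alpha(k)$ for small real $k\ne0$. For $\omega=(\omega_1,\omega')$ near $\be_1$, the points $\lambda(\omega)\omega$ lie on this graph. Their components $\lambda(\omega)\omega'$ fill a neighborhood of $0$ in $\R^{n-1}$. By (i), the holomorphic functions $\zeta'\mapsto G(\pm(A(\zeta'),\zeta'))$ vanish for small real $\zeta'$, and hence for small complex $\zeta'$. We conclude by taking $\zeta'=\pm ik$.
\end{proof}

In the absence of poles, the quadratic nature of $S$ improves the decay indefinitely.

\begin{lemma}\label{LemS}
Suppose that $0\in\Omega$ and that $\omega\in\Theta$ is pole-free. Then there is $T_0$ such that $U=0$ for $|\omega\cdot\bx|>T_0$.
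\end{lemma}

\begin{proof}
Write $t:=\omega\cdot\bx$. With $R_0$ from Lemma \ref{LemE}(ii), set
\[
M(\mu):=\|e^{\mu|t|}U\|_{L^2}+e^{\mu R_0}.
\]
Fix $d\in(0,1]$ with $M(4d)<\infty$, and let $m:=n+4$ and $\theta:=1/(m+1)$. We claim that if $\mu\ge4d$ and $M:=M(\mu)$ is finite, then
\begin{equation}\label{iter}
M(\nu)\le C(1+\mu)^3M^{1+\theta},\qquad \nu:=\mu+\theta(\mu-2d).
\end{equation}
Throughout this proof, $C$ is independent of $\mu$ and of the parameters $k$, $h$ and $T$ below.

We first divide by $L$. Since $2\mu\omega\in D$, we have $s\omega\in\Omega$ for $|s|<2\mu$. For $\zeta=z\omega+ik$ with $k\perp\omega$ real and $|\re z|<2\mu$, the definition \eqref{G} gives
\[
|G(\zeta)|\le C(1+|\zeta|)^4M^2 .
\]
For $k\ne0$, the function $\Psi(z,k):=G(\zeta)/L(\zeta)$ is holomorphic in $|\re z|<2\mu$ by assumption. By \eqref{LPhi}, it agrees with $\Phi(\zeta)$ for small $\re z$.

The polynomial $z\mapsto L(z\omega+ik)$ has degree four, and its leading coefficient $-(c^2\omega_1^2-a^2)$ does not depend on $k$. Let $z_1,\dots,z_4$ be its roots. Given $z$ with $|\re z|\le2\mu-d$, we can choose $r\in(0,d)$ whose distance from each $|z-z_j|$ is at least $d/10$. On the circle of radius $r$ about $z$ we then have $|L|\ge(c^2\omega_1^2-a^2)(d/10)^4$. By the maximum principle,
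\begin{equation}\label{Psi}
|\Psi(z,k)|\le C(1+|\zeta|)^4M^2\qquad\text{for }|\re z|\le2\mu-d.
\end{equation}

The polynomial loss in \eqref{Psi} is handled by mollification. Let $J\in C_c^\infty(B_1)$ have integral one. Put $J_h:=h^{-n}J(\cdot/h)$ for $0<h\le(1+\mu)^{-1}$, and $\tilde J(\zeta):=\int e^{\zeta\cdot\bx}J\,d\bx$. For $|\re z|\le2\mu$ and every $N$, we have $|\tilde J(h\zeta)|\le C_N(1+h|\zeta|)^{-N}$. The Laplace transform of $\phi*J_h$ thus extends to the strip in \eqref{Psi} as $\Psi(z,k)\tilde J(h\zeta)$, and
\[
|\Psi(z,k)\tilde J(h\zeta)|\le CM^2h^{-4}(1+h|\zeta|)^{-n}.
\]
For each $k\neq0$, we move the contour of the inversion formula in $z$ to $\re z=\pm(2\mu-d)$. Plancherel's theorem then gives
\[
\|e^{(2\mu-d)|t|}(\phi*J_h)\|_{L^2}\le Ch^{-m}M^2 .
\]
On the other hand, since $\mu h\le1$,
\[
\|e^{\mu|t|}(\phi-\phi*J_h)\|_{L^2}\le Ch\|e^{\mu|t|}\nabla\phi\|_{L^2}\le ChM .
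\]
For $T\ge0$ and $Y:=Me^{-(\mu-d)T}$, these two bounds yield
\[
\|\phi\|_{L^2(|t|>T)}\le CMe^{-\mu T}(h+h^{-m}Y).
\]
If $Y^\theta\le(1+\mu)^{-1}$, we take $h=Y^\theta$. Otherwise we use the trivial bound $Me^{-\mu T}$. In both cases,
\[
\|\phi\|_{L^2(|t|>T)}\le C(1+\mu)Me^{-\mu T}Y^\theta=C(1+\mu)M^{1+\theta}e^{-(\nu+\theta d)T}.
\]
Therefore
\[
\|e^{\nu|t|}\phi\|_{L^2}^2=\|\phi\|_{L^2}^2+2\nu\int_0^\infty e^{2\nu T}\|\phi\|_{L^2(|t|>T)}^2\,dT\le C(1+\mu)^3M^{2+2\theta}.
\]
Since $e^{\nu R_0}\le M^{1+\theta}$, the claim \eqref{iter} follows from Lemma \ref{LemE}(ii).

Now let $\mu_l:=2d+2d(1+\theta)^l$ for $l\ge0$. By \eqref{iter} and induction, every $M(\mu_l)$ is finite, and
\[
\log M(\mu_{l+1})\le(1+\theta)\log M(\mu_l)+C(1+l).
\]
Dividing by $(1+\theta)^{l+1}$ and summing, we see that $(1+\theta)^{-l}\log M(\mu_l)$ is bounded. Hence $M(\mu_l)\le e^{T_0\mu_l}$ for some $T_0$. For $T>T_0$ this gives $\|U\|_{L^2(|t|>T)}\le e^{(T_0-T)\mu_l}$, which tends to zero as $l\to\infty$.
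\end{proof}

The last lemma is a unique continuation property. It uses no bound on $\nabla\rho$ or $\nabla\bu$, and it covers cold ions, whose energy does not control $\eta$.

\begin{lemma}\label{LemU}
Suppose that $0\in\Omega$, that $U=0$ for $x_1<t_0$, and that $\Gamma\subset\{x_1>t_0\}$. Then there is $T>0$ such that $U=0$ for $x_1<t_0+T$.
\end{lemma}

\begin{proof}
We may assume that $t_0=0$. By the Poisson equation and continuity, $(\eta,\bv,\phi)$ vanishes for $x_1\le0$. It is uniformly continuous by \eqref{far}, so it is uniformly small on $\{x_1\le T\}$ when $T$ is small. In view of \eqref{Taylor} with $\omega=\be_1$, we can fix $T\in(0,1]$ such that $\Gamma\subset\{x_1>T\}$ and
\begin{equation}\label{E1}
\bE\cdot\be_1\ge\delta|\bv|^2+\frac c2\big(3(\partial_1\phi)^2+|\nabla'\phi|^2\big)-C\phi^2\qquad\text{for }x_1\le T.
\end{equation}

Let $\|\cdot\|$ denote the $L^2$ norm on the hyperplane $x_1=t$, and let $f(t):=\|\phi\|^2$. Since $0\in\Omega$, we have $U\in L^1\cap L^2$. This justifies the integrations in $\bx'$ below, by means of a cut-off. The resulting relations hold for a.e. $t<T$.

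Integrating \eqref{flux} in $\bx'$ shows that the distribution $\int\bE\cdot\be_1\,d\bx'-\frac c2f''$ is constant on $(-\infty,T)$. It vanishes for $t<0$, so it is zero. Thus $f''\in L^1(-\infty,T)$, $f\in C^1((-\infty,T])$ and $f(0)=f'(0)=0$. By \eqref{E1},
\begin{equation}\label{f1}
f''\ge\delta\|\bv\|^2+3\|\partial_1\phi\|^2+\|\nabla'\phi\|^2-Cf .
\end{equation}
The Poisson equation gives $\frac12\Delta(\phi^2)=|\nabla\phi|^2+(e^\phi-1)\phi-\eta\phi$, and hence
\begin{equation}\label{f2}
f''\le2\|\nabla\phi\|^2+Cf-2\int\eta\phi\,d\bx'.
\end{equation}
To treat the last term, we integrate the mass equation in $x_1$. This gives $c\eta+\rho v_1=-\nabla'\cdot\bZ$, where $\bZ:=\int_0^{x_1}(\rho\bv')(s,\bx')\,ds$ and $\bv'=(v_2,\dots,v_n)$. Thus
\[
c\int\eta\phi\,d\bx'=\int\bZ\cdot\nabla'\phi-\rho v_1\phi\,d\bx'.
\]
Subtracting \eqref{f2} from twice \eqref{f1}, and using Young's inequality, we find
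\begin{equation}\label{f3}
f''-4\|\partial_1\phi\|^2\ge\delta\|\bv\|^2-Cf-C\|\bZ\|\,\|\nabla\phi\| .
\end{equation}

For $\tau\ge1$, let $w(t):=e^{\tau(2T-t)^2}$ and $\sigma(t):=\tau(2T-t)$. The constants below are independent of $\tau$. We have
\[
(wf)''=w\,(f''-4\sigma f'+4\sigma^2f+2\tau f),\qquad 0\le\|\partial_1\phi-\sigma\phi\|^2=\|\partial_1\phi\|^2-\sigma f'+\sigma^2f,
\]
so that
\[
w\big(f''-4\|\partial_1\phi\|^2\big)\le(wf)''-2\tau wf .
\]
Set $X^2:=\int_0^Twf\,dt$ and $V^2:=\int_0^Tw\|\bv\|^2\,dt$. We multiply \eqref{f3} by $w$ and integrate. Since $(wf)'(T)\le w(T)f'(T)$, we obtain
\begin{equation}\label{Car}
(2\tau-C)X^2+\delta V^2\le Cw(T)+C\Big(\int_0^Tw\|\bZ\|^2\,dt\Big)^{1/2}\Big(\int_0^Tw\|\nabla\phi\|^2\,dt\Big)^{1/2}.
\end{equation}

For $0\le s\le t\le T$ we have $w(t)^{1/2}\le w(s)^{1/2}e^{-\tau T(t-s)}$. Young's convolution inequality then gives
\[
\int_0^Tw\|\bZ\|^2\,dt\le C\tau^{-2}V^2 .
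\]
By \eqref{f1} and two integrations by parts,
\[
\int_0^Tw\|\nabla\phi\|^2\,dt\le(wf'-w'f)(T)+\int_0^T(w''+Cw)f\,dt\le C\tau^2\big(w(T)+X^2\big).
\]
The last term of \eqref{Car} is therefore at most $\delta V^2+C(w(T)+X^2)$, and we arrive at $(2\tau-C)X^2\le Cw(T)$. Since $w\ge w(T)$ on $[0,T]$, letting $\tau\to\infty$ shows that $f=0$ on $[0,T]$. Then $\bv=\mathbf0$ there by \eqref{f1}, and $\eta=0$ by the Poisson equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The standing assumptions hold with $\Gamma=\emptyset$. By Lemma \ref{LemG}, we have $0\in\Omega$ and $\be_1$ is pole-free. By Lemma \ref{LemS},
\[
t_0:=\sup\{t\in\R:\ U=0\text{ for }x_1<t\}>-\infty .
\]
Lemma \ref{LemU} shows that $t_0$ cannot be finite. Hence $\bu=\bc$ and $\phi=0$ on $\R^n$, and the Poisson equation gives $\rho=1$.
\end{proof}

\section{Nonexistence for subsonic speeds and for exterior flows}

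The assumption $c>c_s$ was needed only to obtain exponential decay and to continue $G$ along $\Sigma$. For $a<c\le c_s$ this continuation is not required, and we obtain the following result.

\begin{theorem}\label{Sub}
Let $n\ge2$ and $|\bc|>\sqrt{K\gamma}$. Let $(\rho,\bu,\phi)$ be a classical solution of \eqref{S}--\eqref{far} satisfying \eqref{nowake}. If $e^{\mu|\bx|}\phi\in L^2$ for some $\mu>0$, then the solution is trivial.
\end{theorem}

For cold ions, this excludes exponentially localized waves at every nonzero speed. By the example in the Appendix, zero speed is a true exception.

\begin{proof}
By Lemma \ref{LemE}(ii), we have $2\mu\omega\in D$ for all $\omega\in\Theta$. Hence $0\in\Omega$, and $\be_1$ is pole-free by Lemma \ref{LemG}(ii). Lemmas \ref{LemS} and \ref{LemU} now apply as in the proof of Theorem \ref{Main}.
\end{proof}

We next allow the equations to fail on a compact set. This set may contain an obstacle, external charges, or singularities of the flow.

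\begin{theorem}\label{Ext}
Let $n\ge2$ and $|\bc|>c_s$, and let $\Gamma_0$ be a nonempty compact subset of $B_{R_1}$. Let $(\rho,\bu,\phi)$ be a classical solution of \eqref{S}--\eqref{far} in $\R^n\setminus\Gamma_0$. Suppose that \eqref{nowake} holds with the integral taken over $R_1<|\bx|<R$. Then $(\rho,\bu,\phi)=(1,\bc,0)$ outside a bounded set, and also in the two half-spaces
\[
\Big\{\bc\cdot\bx<\min_{y\in\Gamma_0}\bc\cdot y\Big\}\qquad\text{and}\qquad\Big\{\bc\cdot\bx>\max_{y\in\Gamma_0}\bc\cdot y\Big\}.
\]
\end{theorem}

If $\Gamma_0$ is a single point, the solution is therefore trivial. In particular, any steady supersonic flow past a nonzero point charge that is classical away from the charge and satisfies \eqref{far} has a wake, whose energy grows at least linearly with the radius.

\begin{proof}
Let $\Gamma$ be the closed $\kappa$-neighborhood of $\Gamma_0$, where $\kappa>0$. We multiply $(\eta,\bv,\phi)$ by a smooth function with values in $[0,1]$ that vanishes near $\Gamma_0$ and equals $1$ outside $\Gamma$. The new triple satisfies the standing assumptions of Section 2.

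By Lemmas \ref{LemG} and \ref{LemS}, we have $0\in\Omega$, and $U=0$ for large $|x_1|$. By Lemma \ref{LemU}, $U=0$ for $x_1<\min_\Gamma x_1$. Replacing $\bx$ by $-\bx$ in the argument of $(\rho,\bu,\phi)$ preserves \eqref{S} and \eqref{far}, so also $U=0$ for $x_1>\max_\Gamma x_1$. The Poisson equation gives $\rho=1$ in both regions. Since $\kappa$ is arbitrary, the assertion on half-spaces follows.

It remains to show that $U$ has compact support. Its support is bounded in $x_1$, so $\Omega=\R\times\Omega'$ with $\Omega'$ open and convex. For the same reason, $\Phi(z,\zeta')$ is holomorphic, and \eqref{LPhi} holds, for all $z\in\C$ and $|\re\zeta'|<\veps$. For $z\in\C$ and $\re\zeta'\in\Omega'$, define
\[
\tilde\Phi(z,\zeta'):=\frac1{2\pi i}\oint_{|s|=r}\frac{G(s,\zeta')}{L(s,\zeta')(s-z)}\,ds ,
\]
where the circle encloses $z$ and the four roots of $L(\cdot,\zeta')$. The leading coefficient of $L(\cdot,\zeta')$ is a nonzero constant, so $r$ can be chosen locally uniformly. Hence $\tilde\Phi$ is holomorphic in the tube over $\Omega$. By Cauchy's formula it equals $\Phi$ for small $\re\zeta'$. It follows that $L\tilde\Phi=G$ in the whole tube, and so every $\omega\in\Theta$ is pole-free. We conclude by applying Lemma \ref{LemS} to $n$ linearly independent directions in $\Theta$.
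\end{proof}

\section{Appendix}

\subsection{Derivation of the energy flux identity and the scalar equation}
Outside $\Gamma$, the system \eqref{S} can be written as
\begin{equation}\label{S2}
\bc\cdot\nabla\eta+\nabla\cdot(\rho\bv)=0,\qquad(\bu\cdot\nabla)\bv+\nabla(P+\phi)=\mathbf0,\qquad\eta=\phi+g-\Delta\phi .
\end{equation}
These equations give
\begin{align*}
\nabla\cdot\big(\tfrac12\rho|\bv|^2\bu\big)&=-\rho\bv\cdot\nabla(P+\phi),\\
\nabla\cdot\big(\rho(P+\phi)\bv+\tilde P\bc\big)&=\rho\bv\cdot\nabla(P+\phi)-\phi\,\bc\cdot\nabla\eta,\\
\nabla\cdot\big((\eta\phi-g)\bc\big)&=\phi\,\bc\cdot\nabla\eta-(\bc\cdot\nabla\phi)\Delta\phi,\\
\nabla\cdot\big((\bc\cdot\nabla\phi)\nabla\phi-\tfrac12|\nabla\phi|^2\bc\big)&=(\bc\cdot\nabla\phi)\Delta\phi .
\end{align*}
The right-hand sides add up to zero. By the Poisson equation, $\eta\phi-g=Q+|\nabla\phi|^2-\frac12\Delta(\phi^2)$. The four vector fields on the left therefore add up to $\bE-\frac12\Delta(\phi^2)\bc$, which proves \eqref{flux}.

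Next, the Poisson equation gives $\rho\nabla\phi=\nabla(e^\phi+\frac12|\nabla\phi|^2)-\nabla\cdot(\nabla\phi\otimes\nabla\phi)$. The momentum equation thus takes the form
\[
(\bc\cdot\nabla)(\rho\bv)+\nabla\cdot(\rho\,\bv\otimes\bv-\nabla\phi\otimes\nabla\phi)+\nabla\big(p(\rho)+e^\phi+\tfrac12|\nabla\phi|^2\big)=\mathbf0 .
\]
Taking the divergence and using the mass equation, we obtain
\[
\big((\bc\cdot\nabla)^2-a^2\Delta\big)\eta-\Delta\phi=\sum_{j,l}\partial_j\partial_l(\rho v_jv_l-\partial_j\phi\,\partial_l\phi)+\Delta\big(p(\rho)-a^2\eta+g+\tfrac12|\nabla\phi|^2\big).
\]
Substituting $\eta=(1-\Delta)\phi+g$ on the left gives \eqref{scalar}.

\subsection{Linear wakes and standing vortices}
Let $c>a$, and let $\xi=(\beta(k),k)$ with $\beta$ as in \eqref{roots}. The plane wave
\[
\phi=e^{i\xi\cdot\bx},\qquad\eta=(1+|\xi|^2)\phi,\qquad\bv=-\frac{a^2\eta+\phi}{c\,\beta(k)}\,\xi
\]
solves the linearization of \eqref{S2}. Integrate these waves in $k$ against a nonzero function in $C_c^\infty(\R^{n-1}\setminus\{0\})$. By Plancherel's theorem, the resulting solution has the same $L^2$ norm on every hyperplane $x_1=t$. Hence the quotient in \eqref{nowake} is bounded, and $o(R)$ cannot be replaced by $O(R)$ for the linearized system.

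Finally, let $n=2$, $K=0$ and $\bc=\mathbf0$. For $F\in C_c^\infty((0,\infty))$, set
\[
\bu=F(|\bx|)\frac{(-x_2,x_1)}{|\bx|},\qquad\phi=-\int_{|\bx|}^\infty\frac{F(s)^2}s\,ds,\qquad\rho=e^\phi-\Delta\phi .
\]
Then $\nabla\cdot(\rho\bu)=0$ and $(\bu\cdot\nabla)\bu=-\nabla\phi$. Moreover, $\rho>0$ after $F$ is multiplied by a small constant. This is a smooth solution of \eqref{S}--\eqref{far} for which $(\rho-1,\bu,\phi)$ has compact support.

\end{document}
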